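# Power-law equilibration and exact transient correlations after a quench towards the Ising critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the order-parameter correlations of the transverse-field Ising chain approach their stationary form after a quench from the paramagnetic phase. At the critical point, the range of equilibrated distances grows as $t^{3/4}$ rather than logarithmically. At a small distance $\varepsilon$ from that point, the transient is a closed-form scaling function of $\varepsilon\ell^2$ and $\varepsilon t$. For quenches of arbitrary strength within the paramagnetic phase, we obtain the exact oscillating factor of the correlations inside the light cone, including a logarithmic phase shift. Proofs are given in the appendices.

---

Near a continuous phase transition, correlations are governed by a few scaling variables, and measuring the resulting scaling functions is one aim of quantum simulation. A simulator stays coherent only for a limited time. It therefore matters how long one must wait after a quench before the correlations at a given distance become stationary.

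Motivated by the experiment [2], Karl *et al.* [1] observed that this happens quickly at short distances after quenches close to a quantum critical point. For the transverse-field Ising model (TFIM), they supported their numerics with an approximate formula, Eq. (3) of [1]. They concluded that the equilibrated range $\ell_1(t)$ grows logarithmically in time.

That formula builds on work of Calabrese, Essler, and Fagotti [3,4]. For ferromagnetic initial states, these authors found the decay rate along every space–time ray and inferred a waiting time $\propto\ell^{4/3}$. For quenches within the paramagnetic phase, they obtained a formula for small quenches and a waiting time exponential in $\ell$. The review [5] lists the case of a general quench as unsolved. Later form-factor studies gave further decay rates [6] and exact Fredholm Pfaffian representations [7] but, to our knowledge, not the asymptotics considered here.

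We prove two results. The first shows that at the critical point the waiting time is $\propto\ell^{4/3}$ also for paramagnetic initial states, and it gives the complete near-critical crossover. The second removes the restriction to small quenches inside the light cone.

*Quench protocol.—* The infinite chain

$$H(h)=-\sum_n\sigma^z_n\sigma^z_{n+1}-h\sum_n\sigma^x_n$$

is prepared in the ground state at $1<h_0\le\infty$ and evolved with $h=1+\varepsilon\ge1$. We study the order-parameter correlations and the parity string,

$$C(t,\ell)=\langle\sigma^z_1\sigma^z_{\ell+1}\rangle,\qquad \Pi(t,\ell)=\langle\sigma^x_1\cdots\sigma^x_\ell\rangle .$$

*Transverse-field Ising model.—* Let $\omega(k)=|h-e^{ik}|$ and $\omega_0(k)=|h_0-e^{ik}|$. Quasiparticles have energy $2\omega$, and the light cone is $\ell=4t$. The quench enters through

$$c(k)=\frac{1+hh_0-(h+h_0)\cos k}{\omega\,\omega_0},\qquad s(k)=\frac{(h_0-h)\sin k}{\omega\,\omega_0},\tag{1}$$

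where $c^2+s^2=1$ and $(1-c)/2$ is the mode occupation. We also define

$$\mu=\frac{h_0-1}{h_0+1},\qquad \cosh\kappa=\frac{1+hh_0}{h+h_0},\tag{2}$$

so that $\kappa^2=2\mu\varepsilon+O(\varepsilon^2)$. For $h_0=\infty$ these expressions are understood as limits.

For $h<h_0$ the stationary correlations are $C(\infty,\ell)\simeq C_0e^{-\ell/\xi_1}$, with $\xi_1^{-1}=\ln[2hh_0/(h+h_0)]$ [4]. The second length of [1] is given by $\xi_2^{-1}=\xi_1^{-1}-\kappa$.

*Quench dynamics near the critical point.—* Our first result is the following.

**Theorem 1.** *Fix $h_0$ and $K>0$. Let $\ell,t\to\infty$ with $\ell/t\to0$, and let $\varepsilon\geq0$ vary arbitrarily subject to $\varepsilon\ell^2\le K$. Then*

$$\frac{C(t,\ell)}{C(\infty,\ell)}=\exp\!\Big[\Big(\frac{\mu^2}{768\pi}+o(1)\Big)\frac{\ell^4}{t^3}\Big]\Big[1+B(4\varepsilon t)\sinh^2\frac{\kappa\ell}{2}+o(1)\Big],\tag{3}$$

*where, with $J_1$ the Bessel function,*

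$$B(x)=\int_x^\infty\frac{J_1(y)}{y}\,dy .$$

The exponential comes from slow modes at the zone boundary. The second factor comes from soft modes near $k=0$, and it depends on the initial state only through the metric factor in $\kappa$. One has $B(0)=1$ and $B(x)=O(x^{-3/2})$.

Equation (3) of [1] contains neither factor. For bounded $\ell^4/t^3$, its transient term has relative size $O(\varepsilon^{1/4}|\ln\varepsilon|)$ and vanishes in this limit.

*Correlation length.—* At $h=1$, let $\ell_1(t)$ be the smallest distance at which $C(t,\ell)$ deviates from $C(\infty,\ell)$ by more than a fraction $\tau$. Theorem 1 gives

$$\ell_1(t)\simeq\Big[\frac{768\pi\ln(1+\tau)}{\mu^2}\Big]^{1/4}t^{3/4}.\tag{4}$$

For a fully polarized initial state and $\tau=0.1$, this is $3.9\,t^{3/4}$. The logarithmic estimate, made for fixed $h>1$, thus does not extend to the critical point.

The correlation length can be read off on the still larger range $1\ll\ell\ll t$. At $h=1$,

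$$-\frac1\ell\ln\frac{C(t,\ell)}{C_0}=\xi_1^{-1}-\Big(\frac{\mu^2}{768\pi}+o(1)\Big)\Big(\frac{\ell}{t}\Big)^3+o(1/\ell).$$

Slightly off criticality, for $\ell\sim\varepsilon^{-1/2}$ and $\varepsilon^{-2/3}\ll t\ll\varepsilon^{-1}$, Eq. (3) becomes

$$C(t,\ell)\simeq C_0\,e^{-\ell/\xi_1}\cosh^2(\kappa\ell/2).\tag{5}$$

This profile is independent of time, but it is not the stationary one. Fitting a single exponential to it biases $\xi_1^{-1}$ by an amount of order $\sqrt\varepsilon$, which exceeds the true variation of $\xi_1^{-1}$ with $\varepsilon$. Fitting Eq. (5) instead yields both $\xi_1^{-1}$ and $\xi_2^{-1}$ up to $o(\kappa)$, at times much shorter than the inverse gap.

*Correlations inside the light cone.—* Now fix $h>1$, and put $v=\ell/4t$ and $\nu(k)=-\pi^{-1}\ln c(k)$. For $0<v<1$, the equation $\omega'(k)=v$ has two solutions $0<k_1<k_2<\pi$. A subscript $j$ denotes evaluation at $k_j$.

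**Theorem 2.** *Fix $h>1$ and $1<h_0\le\infty$. As $t\to\infty$, uniformly for $v$ in compact subsets of $(0,1)$,*

$$\frac{C(t,\ell)}{\Pi(t,\ell)}=\operatorname{sgn}(h_0-h)\sum_{j=1,2}\frac{h}{2\omega_j}\sqrt{\frac{\nu_j}{t|\omega_j''|}}\,\sin\Phi_j+O\Big(\frac{\ln t}{t}\Big).\tag{6}$$

*The phases are*

$$\Phi_j=4t\omega_j-\ell k_j+(-1)^j\Big[\nu_j\ln(4t|\omega_j''|)-\frac\pi4-\arg\Gamma(1+i\nu_j)\Big]+\chi_j,\tag{7}$$

$$\chi_j=\lim_{\eta\to0}\Big[2(-1)^j\nu_j\ln\eta+\int_{\substack{0<k<\pi\\|k-k_j|>\eta}}\!\!dk\,\frac{2\omega_j\,\nu\,\min(\omega',v)\operatorname{sgn}(v-\omega')}{\omega^2-\omega_j^2}\Big].\tag{8}$$

*The envelope is positive and satisfies*

$$\ln\Pi(t,\ell)=-\int_0^\pi dk\,\nu(k)\min\{\ell,4t\omega'(k)\}+O(\ln^2t).\tag{9}$$

By Kramers–Wannier duality, $\Pi$ is the order-parameter correlator of a ferromagnetic quench, and the leading term of (9) is that of [3]. The new content is (6)–(8).

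To first order in $h_0-h$ one has $\Pi\simeq(1-h^{-2})^{1/4}$, and (6) reproduces the stationary-phase evaluation of the small-quench formula of [3]. At finite quench strength, that formula and Eq. (3) of [1] differ from (6) in two ways. Their amplitude contains $[2(1-c)/\pi(1+c)]^{1/2}$ in place of $\sqrt\nu$. They also lack the term $\nu_j\ln t$, so they drift out of phase with the exact correlations.

*Conclusions.—* At the critical point of the TFIM, stationary correlations at distance $\ell$ can be obtained after a time $\propto\ell^{4/3}$, and the correlation length after any time $t\gg\ell$. Near that point, Eq. (5) removes a systematic error of single-exponential fits. Within the paramagnetic phase, Eq. (6) holds for every quench strength.

These results have limits. We do not treat nonintegrable chains or the joint limit $h_0\to1$, and we do not determine the subexponential prefactor of $\Pi$. All statements concern relative accuracy, and since $C$ decays exponentially, the number of measurements needed still grows with $\ell$.

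## Appendix A: Pfaffian representation

This representation is standard [3,8]; we fix conventions. The Majorana operators $a_n=\sigma_n^z\prod_{m<n}\sigma^x_m$ and $b_n=\sigma_n^y\prod_{m<n}\sigma^x_m$ satisfy $\sigma^x_n=ia_nb_n$ and $\sigma^z_n\sigma^z_{n+1}=ib_na_{n+1}$.

We identify a symbol $f=\sum_jf_jz^j$, $z=e^{ik}$, with the matrix $(f_{m-m'})$, and write $T_n(f)$ for its restriction to $n$ consecutive sites. Set $g=(h-z)/\omega$, $\phi=4\omega t$, and $\tau_3=\mathrm{diag}(1,-1)$. The Heisenberg equations are $\partial_t(a,b)^T=-2\mathcal H(a,b)^T$, with

$$\mathcal H=\begin{pmatrix}0&h-z\\ z^{-1}-h&0\end{pmatrix}=i\omega E\tau_3E^{-1},\qquad E=\frac1{\sqrt2}\begin{pmatrix}1&1\\ i/g&-i/g\end{pmatrix}.$$

The antisymmetric covariance matrix has entries $\langle ia_mb_n\rangle$ and so on. Initially its symbol is $\mathcal H/\omega$ evaluated at $h_0$. At time $t$ it is

$$\Sigma=EME^{-1},\qquad M=\begin{pmatrix}ic&se^{-i\phi}\\-se^{i\phi}&-ic\end{pmatrix}.\tag{A1}$$

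Wick's theorem gives $\Pi(t,n)=\operatorname{Pf}T_n(\Sigma)$. Deleting the first and last Majorana from $T_{\ell+1}(\Sigma)$ gives $C(t,\ell)=\operatorname{Pf}T_\ell(\hat\Sigma)$, where

$$\hat\Sigma=S\Sigma S^{-1}=\begin{pmatrix}f&\gamma+\tilde\gamma\\-\overline{(\gamma+\tilde\gamma)}&-f\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\z^{-1}&0\end{pmatrix},$$

$$f=is\sin\phi,\qquad\gamma=-zc/g,\qquad\tilde\gamma=izs\cos\phi/g .$$

Dropping $f$ and $\tilde\gamma$ gives the stationary symbol $\hat\Sigma_\infty$. Hence $C(\infty,\ell)=\det G$ with $G=T_\ell(\gamma)$.

## Appendix B: Proof of the near-critical crossover

Constants depend only on $h_0$ and $K$. The number $\varrho<1$ is fixed but may be increased from line to line. Note that $\varepsilon=O(\ell^{-2})$ and $\kappa\ell=O(1)$.

**1. The stationary matrix.** Write

$$\gamma=\frac{h+h_0}{2\omega_0}\,\frac{1-2z\cosh\kappa+z^2}{h-z}=\gamma_+\gamma_-,\qquad\gamma_-=\Big(1-\frac1{h_0z}\Big)^{-1/2}.$$

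Expand all symbols on a fixed circle of radius between $1/h_0$ and $e^{-\kappa}$. There $\gamma_+^{\pm1}$ contain only nonnegative powers of $z$, and $\gamma_-^{\pm1}$ only nonpositive ones. Szegő's theorem on this circle shows that $C(\infty,\ell)\simeq C_0e^{-\ell/\xi_1}$ holds uniformly as $h\to1$.

The identity

$$\frac{h-z}{1-2z\cosh\kappa+z^2}=\sum_{j\ge0}\Big[\frac{\cosh\kappa(j+\frac12)}{\cosh\frac\kappa2}+\varepsilon\frac{\sinh\kappa(j+1)}{\sinh\kappa}\Big]z^j$$

gives $(\gamma_+^{-1})_j=O(e^{\kappa j})$, while $(\gamma_-^{\pm1})_j=O(\varrho^{|j|})$. The residues at $z=h$ and $z=e^{\pm\kappa}$ give

$$\gamma_j=r\,h^{-j}1_{j\ge0}+O(\varrho^{|j|}),\qquad r=O(\varepsilon),\tag{B1}$$

$$(\gamma^{-1})_j=2\mu\cosh(\kappa j)1_{j\ge0}+O(\ell^{-1}+\varrho^{|j|})\qquad(|j|\le\ell).\tag{B2}$$

We use Widom's approximate inverse [9]. Let $Q_-$, $Q_0$, $Q_+$ project onto the indices $m<0$, $0\le m<\ell$, and $m\ge\ell$. Put

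$$K_1=\gamma_+^{-1}Q_-\gamma_-^{-1}Q_0,\qquad K_2=\gamma_-^{-1}Q_+\gamma_+^{-1}Q_0,\qquad A=Q_0(\gamma^{-1}Q_0-K_1-K_2).$$

Triangularity of $\gamma_\pm$ gives

$$GA=1+\Xi,\qquad\Xi=Q_0\gamma Q_-K_2+Q_0\gamma Q_+K_1 .$$

We have $(K_1)_{mn}=O(e^{\kappa|m|}\varrho^n)$ and, for $m<\ell$, $(K_2)_{mn}=O(\varrho^{\ell-m})$. Hence $\Xi_{mn}=O(\varrho^{\ell-m+n}+\varrho^\ell)$, and $\Xi^2$ is exponentially small. From $G^{-1}=A(1-\Xi)(1-\Xi^2)^{-1}$ we obtain

$$(G^{-1})_{mn}=(\gamma^{-1})_{m-n}+O(\varrho^n+\varrho^{\ell-m}).$$

By (B2), the entries of $G^{-1}$ are bounded, and

$$\varepsilon\sum_{m,n}(G^{-1})_{mn}=\cosh\kappa\ell-1+O(1/\ell).\tag{B3}$$

**2. Small momenta.** Let $\theta_0$ be a smooth even cutoff, equal to 1 for $|k|\le\pi/3$ and to 0 for $|k|\ge2\pi/3$. We claim that, uniformly for $|j|<\ell$,

$$(\theta_0f)_j=o(\ell^{-2}),\qquad(\theta_0\tilde\gamma)_j=\tfrac\varepsilon2B(4\varepsilon t)+o(\ell^{-2}).\tag{B4}$$

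Put $T=4t$ and $p=2\sqrt h\sin(k/2)$, so that $\omega^2=\varepsilon^2+p^2$. The Klein–Gordon propagator gives

$$I[F]:=\int\frac{dp}{2\pi}F(p)\frac{\sin T\omega}{\omega}=\frac12\int_{-T}^Tdx\,\check F(x)J_0\big(\varepsilon\sqrt{T^2-x^2}\big),$$

where $\check F(x)=\int F e^{-ipx}dp/2\pi$. In our cases $F$ is $e^{-ijk(p)}$ times a uniformly smooth, compactly supported function. Thus $\check F$ is bounded, and it is $O(|x|^{-N})$ for every $N$ once $|x|$ exceeds a fixed multiple of $\ell$.

The $m$th derivative of $J_0(\varepsilon\sqrt{T^2-y})$ with respect to $y$ is $(\varepsilon/2\rho)^mJ_m(\varepsilon\rho)$, with $\rho=\sqrt{T^2-y}$. Taylor expansion in $y=x^2$ on $|x|\le T/2$ therefore yields

$$I[F]=\frac12\sum_{m=0}^4\frac{(-1)^m}{m!}F^{(2m)}(0)\Big(\frac{\varepsilon}{2T}\Big)^mJ_m(\varepsilon T)+O(\ell T^{-5}).$$

For $(\theta_0f)_j$ we have $F(0)=0$ and $F^{(2m)}(0)=O(\ell^{2m-1})$. This gives $I[F]=O(1/\ell T)$, which is the first claim.

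For the second, use $\partial_T\tilde\gamma=(1-hz)f$. The corresponding $F$ satisfies

$$F(0)=0,\qquad F''(0)=2+O(\varepsilon\ell),\qquad F^{(2m)}(0)=O(\ell^{2m-2}).$$

By the Riemann–Lebesgue lemma, $(\theta_0\tilde\gamma)_j=-\int_T^\infty I[F]\,dT'$. The term $m=1$ gives $\frac\varepsilon2B(\varepsilon T)+O(\varepsilon^2\ell)$, and the rest is $O(\ell^{-2}T^{-1})$. This proves (B4).

**3. The zone boundary.** Let $\delta=2\ell/t+t^{-2/5}$. Let $\theta_\pi$ be a smooth even cutoff on the scale $\delta$, equal to 1 for $|k-\pi|\le\delta$ and supported in $\mathcal I=\{|k-\pi|\le2\delta\}$.

On the support of $1-\theta_0-\theta_\pi$, the phases $\pm\phi-jk$ have derivative at least $t|k-\pi|/2$ in modulus. Each integration by parts gains a factor $O(t^{-1/5})$, so this region contributes $O(t^{-N})$ to each matrix element. Together with (B4), this gives

$$T_\ell(\hat\Sigma)=\mathcal G+T_\ell(W)+R+\tfrac\varepsilon2B(4\varepsilon t)\,(\mathbf 1_1\mathbf 1_2^T-\mathbf 1_2\mathbf 1_1^T).\tag{B5}$$

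Here $\mathcal G=T_\ell(\hat\Sigma_\infty)$, and $W=\theta_\pi(\hat\Sigma-\hat\Sigma_\infty)=O(\delta)$. The matrix $R$ has entries $o(\ell^{-2})$. The vector $\mathbf 1_i$ is 1 on the $i$th component of every site and 0 on the other.

Let $e_k=(e^{-ikm})_m$ for $k\in\mathcal I$. Summing the geometric tail in (B1) shows that $\mathcal Ge_k=e_k\hat\Sigma_\infty(k)+r_k$, with $r_k(m)=O(\varrho^m+\varrho^{\ell-m}+\varepsilon)$. So $r_k$ has bounded $\ell^1$ norm.

Since $\mathcal G^{-1}$ has bounded entries, so do $\mathcal G^{-1}e_k$ and, by antisymmetry, $e_k^*\mathcal G^{-1}$. Consequently,

$$e_k^*\mathcal G^{-1}e_q=e_k^*e_q\,\hat\Sigma_\infty(q)^{-1}+O(1).\tag{B6}$$

Write $T_\ell(W)=VWV^*$, where $V\psi=\int_{\mathcal I}e_k\psi(k)\,dk/2\pi$ and $\|V\|\le1$. Then $\det[1+\mathcal G^{-1}T_\ell(W)]=\det(1+X)$, with

$$X=V^*\mathcal G^{-1}VW=V^*VZ+X_1,\qquad Z=\hat\Sigma_\infty^{-1}W.$$

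By (B6), $X_1$ has a continuous kernel of size $O(\delta)$, so its trace and Hilbert–Schmidt norm are $O(\delta^2)$. Also $\|V^*VZ\|=O(\delta)$ and $\|V^*VZ\|_2^2=O(\ell\delta^3)$. By (A1),

$$Z=-i\theta_\pi\frac sc\,(SE)\begin{pmatrix}0&e^{-i\phi}\\e^{i\phi}&0\end{pmatrix}(SE)^{-1},$$

which is traceless. Expanding the logarithm gives

$$\ln\det(1+X)=-\tfrac12\operatorname{tr}T_\ell(Z)^2+O(\ell\delta^4+\delta^2).$$

Within the same error, we may freeze $SE$ at $k=\pi$ and replace $s/c$ by its linear term $(\mu/2+o(1))(\pi-k)$. Call $y$ this linear term times $\theta_\pi e^{i\phi}$. The leading term above then equals $\sum_{|j|<\ell}(\ell-|j|)|y_j|^2$.

In $y_j$ we may replace $\theta_\pi$ by a fixed cutoff, at a cost $O(t^{-N})$. The stationary point is at $|\pi-k|\simeq|j|/2t$, where $|\phi''|\simeq2t$. The stationary-phase formula gives, uniformly in $j$,

$$|y_j|=(4\pi t)^{-1/2}\Big[\frac{\mu|j|}{4t}(1+o(1))+O(1/t)\Big].$$

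Now $\sum_{|j|<\ell}(\ell-|j|)j^2\simeq\ell^4/6$, and $\ell\delta^4=o(\ell^4/t^3)+o(1)$. Therefore

$$\ln\det(1+X)=\Big(\frac{\mu^2}{384\pi}+o(1)\Big)\frac{\ell^4}{t^3}+o(1).\tag{B7}$$

**4. Assembly.** The identity

$$[\mathcal G+T_\ell(W)]^{-1}=\mathcal G^{-1}-\mathcal G^{-1}VW(1+X)^{-1}V^*\mathcal G^{-1}$$

shows that adding $T_\ell(W)$ changes the entries of the inverse by $O(\delta^2)$. Multiplying this inverse by $R$ gives a matrix with entries $o(1/\ell)$, whose trace, Hilbert–Schmidt norm, and row sums are all $o(1)$. Adding $R$ therefore changes the determinant by a factor $1+o(1)$, and the entries of the inverse by $o(1)$.

The same bounds hold with $W$ and $R$ scaled by any $\lambda\in[0,1]$, so the Pfaffian does not change sign along this path. For $\mathcal A=\mathcal G+T_\ell(W)+R$, the logarithm of $\operatorname{Pf}\mathcal A/\operatorname{Pf}\mathcal G$ is thus half of (B7).

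The last term of (B5) multiplies $\operatorname{Pf}\mathcal A$ by exactly $1+\frac\varepsilon2B\,\mathbf 1_2^T\mathcal A^{-1}\mathbf 1_1$. By (B3), this equals $1+B\sinh^2(\kappa\ell/2)+o(1)$. Theorem 1 follows. ∎

## Appendix C: Proof of the light-cone asymptotics

We use the steepest-descent method of Deift and Zhou [10]. Riemann–Hilbert methods were applied earlier to thermal spin correlations [12] and to ground-state block Toeplitz determinants [13]. Set $n=\ell+1$. Until step 5, $k_j$ is defined by $\phi'(k_j)=n$. The inside of the unit circle is $\operatorname{Im}k>0$.

**1. The Riemann–Hilbert problem.** We seek a $4\times4$ function $Y(z)$, analytic off the unit circle, with $Y(\infty)=1$ and

$$Y_{\rm out}=\mathcal JY_{\rm in},\qquad\mathcal J=\begin{pmatrix}\Sigma&-z^n\\z^{-n}&0\end{pmatrix}.$$

Suppose $Y$ exists. Its $2\times2$ blocks obey $Y_{21}^{\rm out}=z^{-n}Y_{11}^{\rm in}$, so $Y_{11}^{\rm in}$ is a polynomial of degree below $n$. They also obey $\Sigma Y_{11}^{\rm in}=Y_{11}^{\rm out}+z^nY_{21}^{\rm in}$, so the coefficients of this polynomial form the first block column of $T_n(\Sigma)^{-1}$.

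The matrix $T_n(\Sigma)$ is indeed invertible. A null vector would give a vector solution $y$ vanishing at infinity, and $Y^{-1}y$ would vanish by Liouville's theorem.

Let $[\,\cdot\,]_{ba}$ denote the lower-left entry of a block. Then

$$\frac{C(t,\ell)}{\Pi(t,n)}=\lim_{z\to\infty}z[Y_{21}]_{ba},\qquad\frac{\Pi(t,\ell)}{\Pi(t,n)}=[Y_{11}(0)]_{ba},\qquad\partial_t\ln\Pi(t,n)=4\lim_{z\to\infty}z[Y_{11}]_{ba}.\tag{C1}$$

The first two identities are Cramer's rule for Pfaffians. For the third, insert $\partial_t\Sigma=-2[\mathcal H,\Sigma]$ into $\frac12\operatorname{tr}T_n^{-1}\partial_tT_n$. Only the four elements of $\mathcal H$ linking the block to $b_0$ and $a_{n+1}$ survive. By antisymmetry and the reflection symmetry $a_m\to b_{n+1-m}$, $b_m\to-a_{n+1-m}$, each contributes $(\Sigma T_n^{-1})_{b_0a_1}=\lim z[Y_{11}]_{ba}$.

**2. Opening lenses.** Let $\mathcal E=E\oplus E$. Then $\mathcal J_0=\mathcal E^{-1}\mathcal J\mathcal E$ is $\mathcal J$ with $\Sigma$ replaced by $M$. Its $(i,j)$ entry is a $t$-independent analytic function times $e^{i(\Theta_i-\Theta_j)}$, where

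$$2\Theta=(nk-\phi,\ nk+\phi,\ -nk-\phi,\ -nk+\phi).$$

The six points $0,\pi,\pm k_1,\pm k_2$ divide the circle into arcs. On each arc, order the indices by decreasing $\Theta_i'$, and factor $\mathcal J_0=LDU$ with $L$ and $U$ unit triangular in that order. The leading principal minors are $\pm ic$ and 1, which are nonzero. They give:

| arc | order | $(D_1,D_2,D_3,D_4)$ |
|---|---|---|
| $\phi'>n$ | 2, 4, 1, 3 | $(ic,\,-ic,\,-i/c,\,i/c)$ |
| $0<\phi'<n$ | 2, 1, 4, 3 | $(i/c,\,-ic,\,-i/c,\,ic)$ |
| $-n<\phi'<0$ | 1, 2, 3, 4 | $(ic,\,-i/c,\,-ic,\,i/c)$ |
| $\phi'<-n$ | 1, 3, 2, 4 | $(ic,\,-ic,\,-i/c,\,i/c)$ |

Equivalently, $D=i\,\mathrm{diag}(e^{\alpha+\beta},-e^{\alpha-\beta},-e^{-\alpha+\beta},e^{-\alpha-\beta})$, with

$$\alpha=-\pi\nu\,1_{|\phi'|>n},\qquad\beta=\pi\nu\operatorname{sgn}(k)\,1_{|\phi'|<n}.$$

Near each of the six points, use the block factorization $\mathcal J_0=L_*D_*U_*$ in which the indices that swap there form blocks. On an adjacent arc, $D_*=L'DU'$, $L=L_*L'$, and $U=U'U_*$.

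- At $0$ and $\pi$, $D_*=M\oplus M^{-1}$.
- At $k_j$, the only nontrivial block involves the indices 1 and 4. It is the Schur complement

$$\frac ic\begin{pmatrix}1&se^{i\psi}\\se^{-i\psi}&1\end{pmatrix},\qquad\psi=nk-\phi.\tag{C2}$$

- The points $-k_j$ follow from the symmetry $\mathcal J(\bar z)=\overline{\mathcal J(z)}$, which we preserve throughout.

From each point, draw four diagonal rays up to the lines $|\operatorname{Im}k|=d$, with $d$ small and fixed. They cut the strip into trapezoids based on the arcs and triangles with a vertex at one of the points.

Define $\tilde Y=\mathcal EU\mathcal E^{-1}Y$ in the upper trapezoids and $\tilde Y=\mathcal EL^{-1}\mathcal E^{-1}Y$ in the lower ones. In the triangles use $U_*$ and $L_*$, and outside the strip set $\tilde Y=Y$. Up to conjugation by $\mathcal E$ and orientation, $\tilde Y$ has the jump $D$ on the circle and the jumps $U'$ or $L'$ on the rays.

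All six stationary points are nondegenerate, and $\operatorname{Im}\Theta(k+iy)=y\Theta'(k)+O(ty^3)$. The jumps on the two lines are therefore exponentially close to 1. On a ray from $k_*$, the deviation from 1 is $O(e^{-{\rm const}\cdot t|k-k_*|^2})$. At $k_*=0,\pi$ it carries an extra factor $s=O(|k-k_*|)$.

**3. Global parametrix.** The jump $\mathcal ED\mathcal E^{-1}$ is block diagonal, with blocks $\pm(\mathcal H/\omega)e^{\pm\alpha-iu\mathcal H}$, where $u=\beta/\omega$. These admit a commutative factorization of Khrapkov type [14].

Write $u_<$ and $u_>$ for the parts of the Fourier series of $u$ with negative and nonnegative index, and likewise for $\alpha$. Put

$$q_\pm=(1-z^{\pm1}/h)^{1/2},\qquad\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$

so that $\mathcal H/\omega=q_-^{-\tau_3}\Omega\,q_+^{-\tau_3}$. The function $P=P^+\oplus P^-$ defined by

$$P^\pm_{\rm out}=e^{\pm\alpha_<-iu_<\mathcal H}q_-^{-\tau_3}N,\qquad P^\pm_{\rm in}=\pm e^{\mp\alpha_>+iu_>\mathcal H}q_+^{\tau_3}\Omega^{-1}N$$

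has the required jump. It is analytic at $z=0$ because $u$ is odd, so that $u_0=0$. The choice $N=\left(\begin{smallmatrix}1&-iu_{-1}\\0&1\end{smallmatrix}\right)$ makes $P(\infty)=1$. Direct evaluation gives

$$[P^+(0)]_{ba}=e^{-\alpha_0},\qquad\lim_{z\to\infty}z[P^+]_{ba}=ihu_{-1}=-\int_0^\pi dk\,\nu\,\omega'\,1_{\phi'<n}.\tag{C3}$$

Near the circle, $P=\mathcal E\mathcal DF$. Here $F$ consists of two copies of the analytic block $E^{-1}q_-^{-\tau_3}N$. The matrix $\mathcal D$ is diagonal, with $\mathcal D_1/\mathcal D_4=e^{2\Lambda}$ and

$$\Lambda_{\rm out}=\alpha_<+\omega u_<,\qquad\Lambda_{\rm in}=-\alpha_>-\omega u_>.$$

Since $\alpha$ and $\beta$ are real and piecewise smooth, $P$ and $P^{-1}$ are bounded. On the circle, the Plemelj formula and the parities of $\alpha$ and $\beta$ give $2\operatorname{Re}\Lambda_{\rm out}=\alpha+\beta-\alpha_0$ and

$$2\operatorname{Im}\Lambda(k)={\rm P.V.}\!\int_0^\pi\frac{dq}\pi\,\frac{2\omega(k)\,[\alpha(q)\omega'(k)+\beta(q)\omega'(q)]}{\omega(q)^2-\omega(k)^2}.$$

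Let $\varsigma=(-1)^j=\operatorname{sgn}\psi''(k_j)$, and let $\chi_j$ be given by (8) with $v=n/4t$. Near $k_j$ it follows that

$$\Lambda=-i\varsigma\nu_j\ln[\pm i(k-k_j)]-\frac{\alpha_0}2+\frac{i\chi_j}2+O\big(|k-k_j|\,\big|\ln|k-k_j|\big|\big),\tag{C4}$$

with the upper sign outside the circle.

**4. Local parametrices.** We need the parabolic-cylinder model [10,11]. For constants $s$ and $c=\sqrt{1-s^2}=e^{-\pi\nu}$, there is a unimodular $2\times2$ function $\Psi(\zeta)$, analytic off the real axis, whose boundary values from below and above satisfy

$$\Psi_\downarrow=\frac1c\begin{pmatrix}1&se^{i\varsigma\zeta^2/2}\\se^{-i\varsigma\zeta^2/2}&1\end{pmatrix}\Psi_\uparrow ,$$

and which has the following property. Remove the triangular factors as in step 2, and multiply on the left by $(\pm i\zeta)^{i\varsigma\nu\tau_3}$, with the upper sign below the axis. The result $\Psi^\times$ is bounded and jumps only on the diagonal rays. It equals $1+p/\zeta+O(\zeta^{-2})$ with $p$ off-diagonal, uniformly for $s$ in compact subsets of $(-1,1)$.

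We recall how $p_{21}$ is fixed. For $\varsigma=1$, the function $e^{-i\zeta^2\tau_3/4}\Psi$ has a constant jump, so its entries solve Weber's equation. Its $(1,1)$ entry is $e^{\pi\nu/4}D_{-i\nu}(\pm e^{i\pi/4}\zeta)$ below and above the axis, where $D_{-i\nu}$ is the parabolic cylinder function. The jump relation and the Wronskian of these two functions give

$$ip_{21}\,s/c=-\sqrt{2\pi}\,e^{i\pi/4+\pi\nu/2}/\Gamma(i\nu).$$

The case $\varsigma=-1$ is $\overline{\Psi(-\bar\zeta)}$. In both cases,

$$p_{21}=-i\operatorname{sgn}(s)\sqrt\nu\,\exp\{-i\varsigma[\pi/4+\arg\Gamma(1+i\nu)]\}.\tag{C5}$$

In a fixed small disc around $k_j$, define $\zeta$ by $\psi=\psi_j+\varsigma\zeta^2/2$. Then $\zeta\simeq A_j^{1/2}(k-k_j)$ with $A_j=4t|\omega_j''|$, and we take the rays to be straight in $\zeta$. Embed $\Psi^\times$, with $s=s_j$, in the indices 1 and 4, and set

$$\mathcal Q_j=F^{-1}\eta_j^{-\tau_3}\Psi^\times\eta_j^{\tau_3}F,\qquad\eta_j^2=e^{-\alpha_0+i\chi_j-i\psi_j}A_j^{i\varsigma\nu_j}.$$

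By (C2) and (C4), the jumps of $\mathcal Q_j$ and of $P^{-1}\tilde Y$ on the rays differ by

$$O\big(|k-k_j|\,\big|\ln|k-k_j|\big|\,e^{-{\rm const}\cdot t|k-k_j|^2}\big).$$

**5. Error matrix.** Let $\mathcal R=P^{-1}\tilde Y$ outside the four discs. Inside them, let $\mathcal R=\mathcal Q_j^{-1}P^{-1}\tilde Y$, with the complex-conjugate parametrices at $-k_j$. Write the jump of $\mathcal R$ as $1+w$.

On all rays, including those at $0$ and $\pi$, $w$ is $O(t^{-1/2}\ln t)$ in $L^\infty$ and $O(t^{-1}\ln t)$ in $L^1$. On the disc boundaries, $w$ is the $1/\zeta$ term of $\mathcal Q_j$ plus $O(1/t)$. Hence $\|w\|_\infty\to0$ and $\|w\|_2^2=O(1/t)$.

By the small-norm theorem [10], $\mathcal R$ exists for large $t$, and therefore so does $Y$. Away from the contour, $\mathcal R$ equals 1 plus the Cauchy integral of $w$, up to $O(\|w\|_2^2)$. With $z_j=e^{ik_j}$, near $z=0$ and $z=\infty$ we get

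$$\mathcal R=1+\sum_{j=1,2}\Big[\frac{\mathcal R_j}{z-z_j}+\frac{\overline{\mathcal R_j}}{z-\bar z_j}\Big]+O\Big(\frac{\ln t}{t(1+|z|)}\Big),\qquad\mathcal R_j=\frac{iz_j}{\sqrt{A_j}}F_j^{-1}\eta_j^{-\tau_3}p\,\eta_j^{\tau_3}F_j .$$

The diagonal blocks of $\mathcal R_j$ vanish. In its lower-left block, the two factors $F$ contribute

$$(N^{-1}q_-^{\tau_3}E)_{22}\,(E^{-1}q_-^{-\tau_3}N)_{11}=-\frac{ih}{2\omega}$$

to the $ba$ entry. Inserting this and (C3) into (C1) gives, each up to $O(t^{-1}\ln t)$,

$$\frac{C(t,\ell)}{\Pi(t,n)}=\sum_j\frac{h}{\omega_j\sqrt{A_j}}\operatorname{Re}(z_j\eta_j^2p_{21}),\tag{C6}$$

$$\ln\frac{\Pi(t,n)}{\Pi(t,\ell)}=\alpha_0=-\int_0^\pi dk\,\nu\,1_{\phi'>n},\qquad\partial_t\ln\Pi(t,n)=-4\int_0^\pi dk\,\nu\,\omega'\,1_{\phi'<n}.\tag{C7}$$

Equations (C5), (C6), and the first of (C7) give (6) and (7). Defining $k_j$ with $\ell$ rather than $n$ shifts it by $O(1/t)$, which is absorbed in the error.

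The right-hand sides of (C7) are the two partial derivatives of $-\int_0^\pi\nu\min\{n,4t\omega'\}\,dk$. Integrate them along a staircase path that starts at a point of fixed large size and stays within a slightly larger cone. The errors add up to $O(\ln^2t)$, which proves (9) for $|\Pi|$.

Finally, all estimates are uniform as $h_0$ is moved continuously to $h$, so $\Pi$ never vanishes on the way. At $h_0=h$ we have $\Pi=\det T_n(g)$, which is positive because $T_n(g)$ is real and $\operatorname{Re}g>0$. This completes the proof of Theorem 2. ∎
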